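\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\val}{\mathsf{val}_h}
\newcommand{\diam}{\mathsf{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Chaining and Packing Trees in One Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behind Talagrand's majorizing measures theorem lies a min-max theorem about
finite metric spaces: the best upper bound given by a chaining tree and the
best lower bound given by a packing tree agree up to a constant factor. Borst,
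Dadush, Olver and Sinha proved an algorithmic form of this theorem for every
chaining functional of log-concave type. They solve a convex program and round
its primal and dual solutions, using $\tilde O(n^{\omega+1})$ operations on an
$n$-point space.

We give a short proof in which one greedy procedure builds both trees. It merges
nearby points, from fine scales to coarse ones, and each surviving point carries
two packing trees. The record of the merges is the chaining tree, and one
telescoping sum compares the values. The procedure uses $O(n^2\log\log n)$
operations, which also answers the question of Borst et al.\ whether nearly
linear time in the input size is possible.
\end{abstract}

\section{Introduction}

Consider a centered Gaussian process $(Z_x)_{x\in X}$. Its expected supremum
$\E[\sup_x Z_x]$ governs, among other things, how far the dimension of a point
set can be reduced~\cite{Gor88} and how long a random walk takes to cover a
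graph~\cite{DLP12}. The majorizing measures theorem of Fernique~\cite{Fer75} and
Talagrand~\cite{Tal87} expresses this quantity, up to a constant factor, in terms
of the metric $d(u,v)=\E[(Z_u-Z_v)^2]^{1/2}$.

The hard part of that theorem can be isolated as a statement about two kinds of
trees in a metric space. The main result of Borst, Dadush, Olver and
Sinha~\cite{BDOS21} is a constructive version of this statement. Our aim is to
prove their result by a direct and elementary argument. We first recall the
objects involved, in their formulation.

\subsection{Bounding the Supremum of Stochastic Processes}

Throughout, $(X,d)$ is a metric space with $n\ge2$ points and diameter $D$, and
$B(x,r)$ is the closed ball of radius $r$ about $x$. We write $A\lesssim B$ if
$A\le cB$ for an absolute constant $c$, and $A\asymp B$ if also $B\lesssim A$.

\paragraph{Basics of Chaining.}
Let $f$ be a continuous, non-increasing probability density on $[0,\infty)$ with
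tail $F(s)=\int_s^\infty f(t)\,dt$. The associated \emph{chaining functional} is
$h=F^{-1}\colon(0,1]\to[0,\infty)$. It is of \emph{log-concave type} if $f$ is
log-concave. If a process satisfies
$\mathbb P[|Z_u-Z_v|\ge s\,d(u,v)]\le F(s)$, then the increment $|Z_u-Z_v|$
exceeds $d(u,v)h(p)$ with probability at most $p$. For Gaussian processes,
$h(p)\asymp\sqrt{\log(1/p)}$ when $p\le1/2$.

\begin{definition}[Chaining Tree]
A \emph{chaining tree} $\CC$ is a rooted spanning tree on $X$ whose edges carry
labels $p_e\in(0,1/2)$ with $\sum_e p_e\le1/2$. Writing $P_x$ for the path from
$x$ to the root, its value is
\[
\val(\CC)=\max_{x\in X}\sum_{e=\{u,v\}\in P_x}d(u,v)\,h(p_e).
\]
\end{definition}

A union bound over the edges shows that $\max_{u,v}(Z_u-Z_v)\le2\val(\CC)$ with
probability at least $1/2$.

\paragraph{The Method of Majorizing Measures.}
The continuous counterpart of the best chaining tree is
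\[
\gamma_h(X)=\inf_\mu\max_{x\in X}\int_0^\infty h(\mu(B(x,r)))\,dr,
\]
where $\mu$ ranges over probability measures on $X$ and
$h(0)=\lim_{p\downarrow0}h(p)$. The majorizing measures theorem states that
$\E[\sup_x Z_x]\asymp\gamma_h(X)$ in the Gaussian case. Lower bounds on
$\gamma_h(X)$ are certified by trees of well separated sets.

\begin{definition}[Packing Tree]
Let $\alpha\in(0,\frac1{10}]$. An \emph{$\alpha$-packing tree} $\CT$ is a rooted
tree of subsets of $X$ with labels $\chi(V)\in\mathbb Z_{\ge0}$. Its leaves are
singletons, and the children of a node $V$ are disjoint subsets of $V$ such that
\begin{enumerate}[itemsep=0pt]
\item every child has diameter at most $\alpha^{\chi(V)+1}D$;
\item distinct children are at distance at least $\frac1{10}\alpha^{\chi(V)}D$.
\end{enumerate}
With $\deg(V)$ denoting the number of children of $V$, its value is
\[
\val(\CT)=\min_{\text{leaves }\{x\}}\ \sum_{V\text{ strictly above }\{x\}}
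\alpha^{\chi(V)}D\cdot h(1/\deg(V)).
\]
We call $\CT$ \emph{proper} if, along each path down from the root, the labels of
the nodes with at least two children strictly increase.\footnote{This is
automatic for $\alpha<\frac1{10}$: if $V'$ is below $V$ and both branch, then
$\frac1{10}\alpha^{\chi(V')}D\le\diam(V')\le\alpha^{\chi(V)+1}D$. For
$\alpha=\frac1{10}$ it must be assumed in Lemma~\ref{lem:weak}. Indeed, take
$2^m$ points at mutual distance $1$ and one more point at distance $10$ from
them. A complete binary tree on the former, with all labels $0$, has value of
order $m$, while $\gamma_h(X)\lesssim\sqrt m$ for the Gaussian $h$. The trees we
construct are always proper.}
\end{definition}

The easy half of the theory is the following weak duality. It is well known
(compare~\cite{DLP12,BDOS21}), and we prove it in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:weak}
Every proper $\alpha$-packing tree $\CT$ and every chaining tree $\CC$ satisfy
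\[
\tfrac1{23}\val(\CT)\le\gamma_h(X)\le3\val(\CC).
\]
\end{lemma}

\paragraph{Primal Proof Strategies.}
Talagrand's partitioning scheme~\cite{Tal92,Tal94} splits $X$ from the top down.
It is guided by a functional that satisfies a growth condition and must be
supplied in advance. Van Handel~\cite{vH18} replaced the greedy splitting by
interpolation and a contraction principle. Liu~\cite{Liu25} and
Zadik~\cite{Zad26} recently gave information-theoretic proofs of the Gaussian
theorem. These last proofs work with the process itself and do not construct
trees.

\paragraph{Dual Proof Strategies.}
Packing trees go back to~\cite{Tal87,LT91}. Gu\'edon and Zvavitch~\cite{GZ03}
obtained a min-max theorem by using the optimal packing tree value as the
functional in Talagrand's scheme. Ding, Lee and Peres~\cite{DLP12} gave a
polynomial-time dynamic program for packing trees, whose near-optimality again
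rests on a partitioning theorem. Hu, Wang and Wu~\cite{HWW26} develop this
combination of a greedy recursion and a partitioning theorem for families of
distances. Another route to packing trees is the ultrametric skeleton
theorem~\cite{MN13}, which now has a short proof by Mendel~\cite{Men26}. It takes
a suitable measure as input.

Borst et al.~\cite{BDOS21} find such measures by solving the saddle-point
formulation of $\gamma_h(X)$ with a cutting plane method. They simplify the dual
measure by a Hall-type theorem and a conditioning step, and then round the primal
and dual measures by two separate partitioning algorithms.

\subsection{Our Results}

\subsubsection{A Constructive Min-Max Theorem}

\begin{theorem}\label{thm:main}
Let $(X,d)$ be an $n$-point metric space, let $h$ be a chaining functional of
log-concave type, and let $\alpha\in(0,\frac1{10}]$. A deterministic algorithm
computes a chaining tree $\CC^*$ and a proper $\alpha$-packing tree $\CT^*$ with
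\[
\frac1{69}\,\val(\CT^*)\le\val(\CC^*)\le\frac3\alpha\,\val(\CT^*).
\]
It uses $O(n^2\log\log n)$ arithmetic operations and comparisons, and evaluates
$h$ only at $1,\frac12,\dots,\frac1n$.
\end{theorem}

For $\alpha=\frac1{10}$ this is the main theorem of~\cite{BDOS21}, where the
running time is $\tilde O(n^{\omega+1})$, with $\omega$ the matrix multiplication
exponent, and $h'$ is evaluated as well. Whether $\tilde O(n^2)$ operations
suffice was left open there. By Lemma~\ref{lem:weak}, both values are within a
factor $O(1/\alpha)$ of $\gamma_h(X)$.

\subsubsection{Building Both Trees at Once}

We thin out $X$ in rounds, at geometrically increasing scales. In each round,
some of the surviving points become centers and absorb the survivors near them.
Joining each absorbed point to its center produces a spanning tree. Meanwhile,
each center assembles a packing tree from the trees held by its group.

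The difficulty is that the trees built in the previous round are too wide to be
separated from one another. We therefore assemble the trees built \emph{two}
rounds earlier, so that each survivor holds two trees at any time. The older one
is used for assembly, and the value of the newer one decides who becomes a
center. As a result, the sum of the two values grows in each round by enough to
pay for that round's step in the spanning tree. This is
inequality~\eqref{eq:key} below, and it does the work of the partitioning
theorem in earlier proofs.

The closest earlier argument is the dynamic program of~\cite{DLP12}. From it we
take the greedy choice of nets by previously computed values, and the form of the
recursion~\eqref{eq:score}. Greedy centers, telescoping with a lag of two scales,
and inverse-square weights on ranks are all ideas of
Talagrand~\cite{Tal87,Tal92,Tal94}, and our passage from ranks to edge
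probabilities is similar to the one in~\cite[Section~4.1]{BDOS21}. Nested nets are
a standard data structure~\cite{HM06}, and the restriction to $O(\log\log n)$
scales appears, for example, in~\cite{BDNP11}. The new step is to nest the nets
and let the recursion at a center see only that center's own group. The
computation of the packing tree is then already a chaining tree, and no measure,
convex program or top-down partition is needed to construct either one.

\subsubsection{Proof of the Combinatorial Min-Max Theorem (Theorem~\ref{thm:main})}

Section~\ref{sec:alg} describes the algorithm and bounds its running time.
Lemma~\ref{lem:packing} shows that $\CT^*$ is a proper $\alpha$-packing tree.
Lemma~\ref{lem:chaining} shows that $\CC^*$ is a chaining tree with
$\val(\CC^*)\le\frac3\alpha\val(\CT^*)$. The remaining inequality is
Lemma~\ref{lem:weak}. \qed

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and records what we need about $h$.
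Section~\ref{sec:trees} contains the construction and its analysis. In
Section~\ref{sec:app} we recall how the majorizing measures theorem follows. The
two standard facts that we use are proved in Appendix~\ref{app}, so the proof of
Theorem~\ref{thm:main} relies on no outside result.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Fix $\alpha\in(0,\frac1{10}]$ and set
\[
s_k=\alpha^kD,\qquad r_k=\frac{s_k}{5\alpha}\qquad(k\ge0).
\]
Thus $r_{k+1}=s_k/5$ and $r_0\ge2D$. Let $L=\lceil\log_2(4n)\rceil$, and let $K$
be the least integer with $\alpha^KL\le1$. Then $1\le K=O(\log\log n)$. A set is
\emph{$r$-separated} if its distinct points are at distance greater than $r$.

\subsection{Properties of Chaining Functionals}

The function $h$ is decreasing and $h(1)=0$. We need just one more property,
which is known~\cite{BDOS21} and is proved in Appendix~\ref{app:h}.

\begin{proposition}\label{prop:h}
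If $h$ is of log-concave type, then $h(ab)\le h(a)+h(b)$ for all $a,b\in(0,1]$.
\end{proposition}

In particular, $h(p)\le m\,h(1/2)$ whenever $m$ is a positive integer and
$p\ge2^{-m}$.

\section{From Nested Nets to Trees}\label{sec:trees}

\subsection{The Algorithm}\label{sec:alg}

We construct sets $N_K\supseteq N_{K-1}\supseteq\dots\supseteq N_0$. Each
$x\in N_k$ receives a tree $\CT_k(x)$ and a score $G_k(x)\ge0$, which will be the
value of that tree. Ties are broken arbitrarily.

\paragraph{Preprocessing.}
Greedily choose a maximal $r_K$-separated set $N_K\subseteq X$, and put
$N_{K+1}=N_K$. Give each point outside $N_K$ a \emph{parent} in $N_K$ at distance
at most $r_K$. For $x\in N_K$, let $\CT_K(x)$ and $\CT_{K+1}(x)$ be the single
leaf $\{x\}$, with label $K$, and put $G_K(x)=G_{K+1}(x)=0$.

\paragraph{Greedy Merging.}
For $k=K-1,\dots,0$, \emph{round $k$} consists of the following steps.
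\begin{enumerate}[label=(\alph*)]
\item Start with $U=N_{k+1}$. While $U$ is nonempty, pick $x\in U$ maximizing
$G_{k+1}(x)$, and remove the \emph{group} $U\cap B(x,r_k)$ from $U$. Call $x$ the
\emph{center} of this group, and make it the parent of the other members. Let
$N_k$ be the set of centers.

\item For each center $x$, list its group (which includes $x$) as $y_1,\dots,y_m$
with $G_{k+2}(y_1)\ge\dots\ge G_{k+2}(y_m)$. Call $i$ the \emph{rank} of $y_i$,
and set
\begin{equation}\label{eq:score}
G_k(x)=\max_{1\le i\le m}\bigl\{s_k\,h(1/i)+G_{k+2}(y_i)\bigr\}.
\end{equation}
Let $i$ attain the maximum. If $i=1$, put $\CT_k(x)=\CT_{k+2}(y_1)$. Otherwise,
form $\CT_k(x)$ by placing $\CT_{k+2}(y_1),\dots,\CT_{k+2}(y_i)$ under a new root.
This root is the union of their roots and has label $k$.
\end{enumerate}
By construction each $N_k$ is $r_k$-separated. Since $r_0\ge D$, round $0$ has a
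single group, and $N_0=\{w\}$ for some point $w$.

\paragraph{Output.}
Let $\CT^*$ be whichever of $\CT_0(w)$ and $\CT_1(w)$ has the larger score.

Every point other than $w$ has exactly one parent, and this parent survives
longer than the point does. So the parent edges form a spanning tree $\CC^*$
rooted at $w$. To label its edges, put $q_0(w)=1$, and for $k=0,\dots,K-1$ put
\begin{equation}\label{eq:q}
q_{k+1}(y)=\frac{q_k(x)}{9i^2}
\qquad\text{if $y$ has rank $i$ in the group of $x$ in round $k$.}
\end{equation}
If $y\ne x$ here, the edge $\{y,x\}$ gets the label $q_{k+1}(y)$. The edges created
in preprocessing get the label $1/(4n)$.

\paragraph{Runtime Analysis.}
Computing $D$ and preprocessing take $O(n^2)$ operations. In each round, step~(a)
takes $O(n)$ operations per center, and step~(b) takes $O(n\log n)$ in total if
trees are stored by pointers. The edge labels take $O(nK)$ operations. The tree
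$\CT^*$ has fewer than $2n$ nodes, so its sets can be written out in $O(n^2)$
operations. The total is $O(n^2K)=O(n^2\log\log n)$.

\subsection{The Packing Tree}

\begin{lemma}\label{lem:packing}
For $0\le k\le K+1$ and $x\in N_k$, the tree $\CT_k(x)$ is a proper
$\alpha$-packing tree of value $G_k(x)$. Its root lies in $B(x,2r_k)$, and its
non-leaf nodes have labels at least $k$.
\end{lemma}

\begin{proof}
We use downward induction on $k$, the cases $k\ge K$ being trivial. Let $i$ and
$y_1,\dots,y_i$ be as in step~(b), and let $W_j$ be the root of $\CT_{k+2}(y_j)$.
Then
\[
W_j\subseteq B(y_j,2r_{k+2})\subseteq B(x,r_k+2r_{k+2})\subseteq B(x,2r_k).
\]
If $i=1$ we are done, because $h(1)=0$. Suppose that $i\ge2$. The points $y_j$
belong to the $r_{k+1}$-separated set $N_{k+1}$, so for $j\ne l$,
\[
\diam(W_j)\le4r_{k+2}\le s_{k+1},\qquad
d(W_j,W_l)\ge r_{k+1}-4r_{k+2}=\frac{1-4\alpha}{5}\,s_k\ge\frac{s_k}{10}.
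\]
These are the two conditions required at a node with label $k$. The non-leaf
nodes below it have labels at least $k+2$, so the tree is proper. Its value is
$s_kh(1/i)+\min_{j\le i}G_{k+2}(y_j)$, which equals $G_k(x)$ by the ordering of
the group.
\end{proof}

\subsection{The Chaining Tree}

Write $M=\val(\CT^*)=\max\{G_0(w),G_1(w)\}$. We follow a point $z\in X$ through
the algorithm. Let $z_K$ be $z$ if $z\in N_K$, and the parent of $z$ otherwise. For
$k=K-1,\dots,0$, let $z_k$ be the center of the group containing $z_{k+1}$ in round
$k$, and let $i_k$ be the rank of $z_{k+1}$ in that group. After deleting
repetitions, $z,z_K,\dots,z_0=w$ is the path from $z$ to the root of $\CC^*$. We
have $d(z,z_K)\le r_K$ and $d(z_{k+1},z_k)\le r_k$.

\begin{lemma}\label{lem:telescope}
For every $z\in X$ we have $\sum_{k=0}^{K-1}s_k\,h(1/i_k)\le2M$. Moreover,
$D\,h(1/2)\le M$.
\end{lemma}

\begin{proof}
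The recursion~\eqref{eq:score} gives $G_k(z_k)\ge s_kh(1/i_k)+G_{k+2}(z_{k+1})$.
Also $G_{k+1}(z_k)\ge G_{k+1}(z_{k+1})$, since $z_{k+1}$ was still in $U$ when
step~(a) picked $z_k$. Adding these, we find that
$\Phi_k=G_k(z_k)+G_{k+1}(z_k)$ satisfies
\begin{equation}\label{eq:key}
\Phi_k\ge s_k\,h(1/i_k)+\Phi_{k+1}.
\end{equation}
Summing over $k$ proves the first claim, as $\Phi_K=0$ and $\Phi_0\le2M$.

Every point $z$ is within $r_1+\dots+r_K\le2r_1=2D/5$ of the point $z_1\in N_1$.
Since $X$ has diameter $D>4D/5$, the set $N_1$ has at least two points. It is the
group of $w$ in round $0$, so taking $i=2$ in~\eqref{eq:score} gives
$G_0(w)\ge D\,h(1/2)$.
\end{proof}

\begin{lemma}\label{lem:chaining}
$\CC^*$ is a chaining tree, and $\val(\CC^*)\le3M/\alpha$.
\end{lemma}

\begin{proof}
Since $\sum_{i\ge1}1/(9i^2)<1/5$, induction on~\eqref{eq:q} shows that
$\sum_{y\in N_k}q_k(y)\le5^{-k}$. The labels of the edges created in the rounds
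therefore sum to at most $\sum_{k\ge1}5^{-k}=1/4$. The remaining labels sum to
less than $1/4$. So $\CC^*$ is a chaining tree.

Fix $z\in X$. By Proposition~\ref{prop:h}, the edge $\{z,z_K\}$, if present,
contributes at most $r_KL\,h(1/2)\le r_0h(1/2)$ to the cost of the path from $z$.
The edge $\{z_{k+1},z_k\}$, if present, has label $\prod_{j=0}^k1/(9i_j^2)$. By
the same proposition it contributes at most
$r_k\sum_{j=0}^k\bigl(4h(1/2)+2h(1/i_j)\bigr)$. We sum over $k$, exchange the two
sums, and use $\sum_{k\ge j}r_k\le\frac{10}9r_j$. The path costs at most
\begin{align*}
r_0h(1/2)+\frac{10}9\sum_{j=0}^{K-1}r_j\bigl(4h(1/2)+2h(1/i_j)\bigr)
&\le\frac1{5\alpha}\Bigl(6D\,h(1/2)+\frac{20}9\sum_{j=0}^{K-1}s_j\,h(1/i_j)\Bigr)\\
&\le\frac{11M}{5\alpha}\le\frac{3M}{\alpha},
\end{align*}
where the second line uses Lemma~\ref{lem:telescope}.
\end{proof}

\section{Application to Gaussian Processes}\label{sec:app}

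We recall the standard deduction of the hard direction of the majorizing
measures theorem. Let $(Z_x)_{x\in X}$ be a centered Gaussian process with
canonical metric $d$, and write $g(A)=\E[\max_{x\in A}Z_x]$. Let $f$ be the density
of the absolute value of a standard Gaussian, so that $F(s)\le e^{-s^2/2}$ and
$h(1/m)\le\sqrt{2\log m}$.

We use the following consequence of Sudakov minoration and Gaussian
concentration~\cite{Tal92}. There are absolute constants $c,C>0$ such that, if
$t_1,\dots,t_m$ have pairwise distances at least $a$ and
$\emptyset\ne A_j\subseteq B(t_j,b)$, then
\[
g(A_1\cup\dots\cup A_m)\ge(ca-Cb)\sqrt{\log m}+\min_jg(A_j).
\]
Run the algorithm with $\alpha=\min\{\frac1{10},\frac c{20C}\}$. At a non-leaf node
$V$ of $\CT^*$, apply the inequality to the children of $V$, with one point $t_j$
from each child, $a=s_{\chi(V)}/10$ and $b=\alpha s_{\chi(V)}$. Then
$ca-Cb\ge c\,s_{\chi(V)}/20$, and induction from the leaves gives
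$g(X)\gtrsim\val(\CT^*)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:weak},
\[
\gamma_h(X)\lesssim\val(\CC^*)\lesssim\val(\CT^*)\lesssim
\E\Bigl[\max_{x\in X}Z_x\Bigr].
\]

\appendix

\section{Proofs Deferred from the Introduction and Preliminaries}\label{app}

\subsection{Weak Duality}\label{app:weak}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $\mu$ be a probability measure on $X$, and walk down $\CT$ from the root as
follows. At a non-leaf node $V$, the open $(s_{\chi(V)}/20)$-neighborhoods of the
children are disjoint. Move to a child whose neighborhood has measure at most
$1/\deg(V)$. The walk ends at a leaf $\{x\}$, and for each $V$ strictly above it,
\[
h(\mu(B(x,r)))\ge h(1/\deg(V))\qquad\text{for all }
r\in\bigl[s_{\chi(V)+1}/20,\ s_{\chi(V)}/20\bigr).
\]
This interval has length at least $s_{\chi(V)}/23$. Since $\CT$ is proper, the
intervals of the nodes with at least two children are disjoint. The other nodes
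contribute nothing to the value. Hence
$\int_0^\infty h(\mu(B(x,r)))\,dr\ge\val(\CT)/23$, which proves the first
inequality.

For the second we use the measure constructed in~\cite{BDOS21}. Give each
non-root vertex of $\CC$ mass equal to the label of the edge to its parent. Give
the root the remaining mass, which is at least $1/2$. Let $x=v_0,\dots,v_m$ be the
path from $x$ to the root, and put $t_j=\sum_{l<j}d(v_l,v_{l+1})$. For $r\ge t_j$
the ball $B(x,r)$ contains $v_j$. So $h(\mu(B(x,r)))$ is at most
$h(p_{\{v_j,v_{j+1}\}})$ on $[t_j,t_{j+1})$, at most $h(1/2)$ for $r\ge t_m$, and
zero for $r\ge D$. Its integral is therefore at most $\val(\CC)+D\,h(1/2)$.
Finally, two points at distance $D$ are connected through the root by edges with
labels below $1/2$, so $D\,h(1/2)\le2\val(\CC)$.
\end{proof}

\subsection{Properties of Chaining Functionals}\label{app:h}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
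Let $s=h(a)$ and $t=h(b)$. For $0\le v\le u$, the numbers $v+t$ and $u$ lie
between $v$ and $u+t$ and have the same sum as these two. Log-concavity thus gives
$f(v)f(u+t)\le f(v+t)f(u)$. Integrating over $v\in[0,s]$ and $u\in[s,\infty)$
yields
\[
(1-F(s))\,F(s+t)\le\bigl(F(t)-F(s+t)\bigr)F(s),
\]
that is, $F(s+t)\le F(s)F(t)=ab$. Since $F$ is strictly decreasing where it is
positive, $h(ab)\le s+t$.
\end{proof}

\end{document}
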